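\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\sten}{\widehat{\otimes}_{\pi,s,N}}
\DeclareMathOperator{\dist}{dist}

\title[Short proofs in tensor product spaces]{Short proofs for almost squareness and the strong diameter two property in tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of two theorems of Rueda Zoca: the projective tensor product of two almost square spaces is almost square, and the projective symmetric tensor products of a space with the sequential strong diameter two property have the strong diameter two property. For the second one, the theory of polynomials on $c_0$ is replaced by a single observation: translations which almost preserve a bounded set are asymptotically invisible to polynomials. We also correct a sign in the original statement for even degree.
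\end{abstract}

\maketitle

\section{Introduction}

This note concerns three properties of a real Banach space $X$, whose closed unit ball and unit sphere are written $B_X$ and $S_X$.
\begin{enumerate}
\item $X$ has the \emph{strong diameter two property} (SD2P) if no convex combination of slices of $B_X$ has diameter less than two \cite{aln}.
\item $X$ is \emph{almost square} (ASQ) if, given $x_1,\ldots,x_n\in S_X$ and $\varepsilon>0$, some $y\in S_X$ satisfies $\|x_i\pm y\|\leq 1+\varepsilon$ for all $i$ \cite{all}.
\item $X$ is \emph{octahedral} if, given $x_1,\ldots,x_n\in S_X$ and $\varepsilon>0$, some $y\in B_X$ satisfies $\|x_i+y\|>2-\varepsilon$ for all $i$ (see \cite[Proposition 2.1]{hlp} for the equivalence with the usual definition).
\end{enumerate}

Rueda Zoca \cite{rz} obtained two results on the behaviour of these properties in tensor products. The first, \cite[Theorem 2.1]{rz}, says that $X\pten Y$ is ASQ when both factors are. Its proof is a Rademacher average, which Langemets \cite{lan} later reused for the symmetric strong diameter two property. The second, \cite[Theorem 2.7 and Corollary 2.8]{rz}, is the main result on which the applications in that paper are based. It says that a condition called the sequential SD2P forces all the projective symmetric tensor products of $X$ to have the SD2P. This followed work of Acosta and Becerra Guerrero \cite{ab} on spaces with infinite-dimensional centralizer, and of Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca \cite{blr} on ASQ spaces. The later results in \cite{dmp,mr} assume properties of Daugavet type, so they do not contain it: $c_0$ has the sequential SD2P and fails the Daugavet property.

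The difficulty in the second result is to show that certain perturbations of a point, which are not small in norm, hardly change the value of a polynomial. In \cite{rz} this is taken from two sources. One is \cite[Lemma 3.1]{blr}, which is deduced from the weak sequential continuity of polynomials on $c_0$, quoted there from the theory of the polynomial Dunford--Pettis property. The other is a lemma of Farmer and Johnson \cite[Lemma 1.1]{fj}, which moves the convergence from the origin to other points. Duality theorems for octahedral norms then give the SD2P.

We use none of these results. The whole difficulty is settled by the few lines of Lemma~\ref{lem:poly}: by induction on the degree, the asymptotic increment of a polynomial is the same at all points, and it cannot be positive at points where the polynomial almost attains its supremum over an almost invariant set. Neither the weak topology nor any property of the space $c_0$ is involved, apart from the boundedness of the finite sums of its basis. For $c_0$-sequences the conclusion of the lemma goes back to Bogdanowicz \cite{bog} and Pe\l czy\'nski \cite{pel}, and induction on the degree is a classical device in that setting. The choice of a norming functional in Lemma~\ref{lem:key} is the one made in \cite{blr,rz}, and the test polynomial $f^{N-1}g$ comes from the proof of \cite[Theorem 3.3]{blr}.

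Two qualifications are in order. For the first result we keep the averaging idea of \cite{rz}, and the gain is only one of economy: two terms replace four, and convexity replaces the approximation estimates. As for the second, \cite[Theorem 2.7]{rz} is false for even degree as it is printed in the arXiv version, to which all our references point (see Remark~\ref{rem:sign}). We prove it in every case in which it is true, together with a substitute valid in all degrees, and we obtain \cite[Corollary 2.8]{rz} in full.

\textbf{Notation:} All spaces are real and non-zero. A \emph{slice} of $B_X$ is a set $S(B_X,f,\alpha)=\{x\in B_X:f(x)>1-\alpha\}$ with $f\in S_{X^*}$ and $\alpha>0$. About the projective tensor product $X\pten Y$ we only need that $\|x\otimes y\|=\|x\|\|y\|$ and that its unit ball is the closed convex hull of $S_X\otimes S_Y$ \cite[Chapter 2]{rya}. We write $\mathcal P(^NX,Y)$ for the space of continuous $N$-homogeneous polynomials from $X$ to $Y$ with the supremum norm on $B_X$, and we omit $Y$ if $Y=\mathbb R$. About the projective symmetric tensor product $\sten X$ we only need that its dual is isometrically $\mathcal P(^NX)$ \cite{flo}.

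By a \emph{polynomial of degree at most $d$} we mean a sum of a constant and of functions $x\mapsto A(x,\ldots,x)$, where $A$ is a bounded $j$-linear form and $1\leq j\leq d$. Expanding the forms shows that such a polynomial $P$ is bounded and Lipschitz on bounded sets, and that $P(\,\cdot+a)-P$ has degree at most $d-1$ for each $a\in X$.

Finally, a set $K\subseteq X$ is \emph{almost invariant} under a net $\{w_\alpha\}$ if
$$\dist(h+w_\alpha,K)\longrightarrow 0\qquad\text{for every }h\in K.$$

\section{Main results}\label{sec:main}

We deal with almost squareness first. Note that $X$ is ASQ if, and only if, $B_X$ is almost invariant under a net $\{x_\alpha\}$ in $S_X$, that is,
\begin{equation}\label{eq:asq}
\limsup_\alpha\|x+x_\alpha\|\leq 1\qquad\text{for every }x\in B_X.
\end{equation}
Indeed, if $X$ is ASQ, index the vectors $y$ of the definition by finite subsets of $S_X$ and by $\varepsilon$. This gives \eqref{eq:asq} on $S_X$, hence on $B_X$ by convexity. For the converse, apply \eqref{eq:asq} to the points $\pm x_i$.

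\begin{theorem}[{\cite[Theorem 2.1]{rz}}]\label{thm:asq}
The projective tensor product of two ASQ spaces $X$ and $Y$ is ASQ.
\end{theorem}

\begin{proof}
Take nets $\{x_\alpha\}$ in $S_X$ and $\{y_\alpha\}$ in $S_Y$ as in \eqref{eq:asq}, indexed by the same directed set (pass to the product of the index sets). The function $z\mapsto\limsup_\alpha\|z+x_\alpha\otimes y_\alpha\|$ is convex and $1$-Lipschitz on $X\pten Y$. Since
$$x\otimes y+x_\alpha\otimes y_\alpha=\tfrac12(x+x_\alpha)\otimes(y+y_\alpha)+\tfrac12(x-x_\alpha)\otimes(y-y_\alpha),$$
it is at most $1$ on $S_X\otimes S_Y$, and therefore on $B_{X\pten Y}$. So the unit vectors $x_\alpha\otimes y_\alpha$ satisfy \eqref{eq:asq}.
\end{proof}

The rest of the section is devoted to symmetric tensor products. The hypothesis is the following one.

\begin{definition}[{\cite[Definition 2.6]{rz}}]\label{def:seq}
A Banach space $X$ has the \emph{sequential SD2P} if to any $x_1,\ldots,x_n\in S_X$ there correspond sequences $\{y_k^1\},\ldots,\{y_k^n\}$ and $\{z_k\}$ in $S_X$ such that, for each $i$,
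\begin{enumerate}
\item[(a)] $\|y_k^i\pm z_k\|\rightarrow 1$;
\item[(b)] $\{z_k\}$ is equivalent to the $c_0$ basis, and $\{y_k^i-x_i\}$ is equivalent to the $c_0$ basis or tends to zero in norm.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $X$ has the sequential SD2P. Let $N\in\mathbb N$, $P_1,\ldots,P_n\in S_{\mathcal P(^NX)}$ and $\varepsilon>0$. Put $\sigma_i=1$ if $\sup_{S_X}P_i=1$, as always happens for odd $N$, and $\sigma_i=-1$ otherwise. Then there are $f,g\in S_{X^*}$ such that, for all $i$,
$$\|P_i+\sigma_if^N\|>2-\varepsilon\qquad\text{and}\qquad\|P_i+f^{N-1}g\|>2-\varepsilon.$$
\end{theorem}

Everything that we need about polynomials is contained in the next lemma.

\begin{lemma}\label{lem:poly}
If a non-empty bounded set $K\subseteq X$ is almost invariant under $\{w_\alpha\}$, then $P(x+w_\alpha)\rightarrow P(x)$ for every polynomial $P$ and every $x\in X$.
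\end{lemma}

\begin{proof}
We use induction on the degree, the case of constants being trivial. For $x,h\in X$, the inductive hypothesis applied at $x$ to $P(\,\cdot+h-x)-P$ reads
$$\bigl[P(h+w_\alpha)-P(h)\bigr]-\bigl[P(x+w_\alpha)-P(x)\bigr]\longrightarrow 0.$$
So $c:=\limsup_\alpha\,[P(x+w_\alpha)-P(x)]$ does not depend on $x$. Compute it at a point $h\in K$. As $\dist(h+w_\alpha,K)\to0$ and $P$ is Lipschitz on bounded sets, we get $c\leq\sup_KP-P(h)$. The infimum over $h\in K$ gives $c\leq0$. The same holds for $-P$, and the lemma follows.
\end{proof}

It allows us to push finitely many points towards prescribed ends of the range of one functional, without affecting the values of polynomials in the limit.

\begin{lemma}\label{lem:key}
Suppose that $X$ has the sequential SD2P. Given $x_1,\ldots,x_n\in S_X$ and $\theta_1,\ldots,\theta_n\in\{-1,1\}$, there are $f_k\in S_{X^*}$ and $u_k^i\in S_X$ such that
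$$f_k(u_k^i)\longrightarrow\theta_i\qquad\text{and}\qquad P(u_k^i)\longrightarrow P(x_i)$$
as $k\to\infty$, for every $i$ and every polynomial $P$.
\end{lemma}

\begin{proof}
Take $y_k^i$ and $z_k$ from Definition~\ref{def:seq}, and $f_k\in S_{X^*}$ with $f_k(z_k)=1$. By (a), $1+|f_k(y_k^i)|\leq\max_\pm\|y_k^i\pm z_k\|\to1$, so $f_k(y_k^i+\theta_iz_k)\to\theta_i$.

Fix $i$. By (b) we can write $y_k^i+\theta_iz_k-x_i=a_k+b_k$, where $\|b_k\|\to0$ and the set $K$ of all sums $\sum_{k\in F}a_k$, with $F\subseteq\mathbb N$ finite, is bounded. If $h\in K$ then $h+a_k\in K$ for all large $k$, so $K$ is almost invariant under $\{a_k+b_k\}$. Lemma~\ref{lem:poly} gives $P(y_k^i+\theta_iz_k)\to P(x_i)$. Let $u_k^i$ be the normalisation of $y_k^i+\theta_iz_k$, which is defined for large $k$. By (a), normalising changes neither limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $x_i\in S_X$ with $\sigma_iP_i(x_i)>1-\varepsilon/2$. Lemma~\ref{lem:key}, with all $\theta_i=1$ and $k$ large, provides $f\in S_{X^*}$ and $u_i\in S_X$ for which the numbers $\sigma_iP_i(u_i)$, $f(u_i)^N$ and $f(u_i)^{N-1}$ all exceed $1-\varepsilon/2$. Evaluation at $u_i$ proves the first inequality.

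Now apply Lemma~\ref{lem:key} to the points $u_i$ and the signs $\sigma_i$. We obtain $g_k\in S_{X^*}$ and $v_k^i\in S_X$ with
$$\sigma_i\,(P_i+f^{N-1}g_k)(v_k^i)\longrightarrow\sigma_iP_i(u_i)+f(u_i)^{N-1}>2-\varepsilon,$$
so the second inequality holds with $g=g_k$ for large $k$.
\end{proof}

\begin{remark}\label{rem:sign}
In \cite[Theorem 2.7]{rz} the first inequality is asserted with all $\sigma_i=1$. For even $N$ this fails: if $\varphi\in S_{X^*}$ and $P=-\varphi^N$, then $\|P+f^N\|\leq1$ for every $f\in S_{X^*}$. More generally, for even $N$ and $\|P\|=1$ we have $P+f^N\geq-1$ on $B_X$, so $\|P+f^N\|>2-\varepsilon$ with $\varepsilon<1$ forces $\sup_{S_X}P>1-\varepsilon$. Thus Theorem~\ref{thm:main} gives the unsigned assertion for every family $P_1,\ldots,P_n$ for which it can hold for all $\varepsilon$.
\end{remark}

The consequences drawn in \cite{rz} are not affected by the sign, and they follow directly.

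\begin{corollary}[{\cite[Corollary 2.8]{rz}}]\label{cor:main}
Suppose that $X$ has the sequential SD2P, and let $N\in\mathbb N$.
\begin{enumerate}
\item $\mathcal P(^NX)$ is octahedral and $\sten X$ has the SD2P.
\item $\mathcal P(^NX,Y)$ is octahedral for every octahedral Banach space $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Octahedrality is the second inequality of Theorem~\ref{thm:main}. Let $B$ be the unit ball of $\sten X$, let $C=\sum_{i=1}^n\lambda_iS(B,P_i,\alpha_i)$ be a convex combination of slices, and let $0<\varepsilon<\min_i\alpha_i$. Octahedrality, applied to the polynomials $\pm P_i$, gives $Q$ with $\|Q\|\leq1$ and $\|P_i\pm Q\|>2-\varepsilon$ for all $i$. Choose $s_i,t_i\in B$ with $(P_i+Q)(s_i)>2-\varepsilon$ and $(P_i-Q)(t_i)>2-\varepsilon$. Then $s_i,t_i\in S(B,P_i,\alpha_i)$ and $Q(s_i-t_i)>2-2\varepsilon$. Hence $C$ has diameter greater than $2-2\varepsilon$.

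(2) Let $P_1,\ldots,P_n\in S_{\mathcal P(^NX,Y)}$ and $0<\varepsilon<1$. Choose $x_i\in S_X$ with $\|P_i(x_i)\|>1-\varepsilon$. Since $Y$ is octahedral, there are $y\in B_Y$ and $y_i^*\in S_{Y^*}$ with $y_i^*(P_i(x_i)+y)>2-2\varepsilon$ for all $i$. Lemma~\ref{lem:key}, with all $\theta_i=1$, yields
$$y_i^*\bigl(P_i(u_k^i)+f_k(u_k^i)^Ny\bigr)\longrightarrow y_i^*(P_i(x_i)+y).$$
So $\|P_i+f_k^N\,y\|>2-2\varepsilon$ for all $i$ when $k$ is large.
\end{proof}

\section{Applications of the main result}\label{sec:app}

The sequential SD2P was used only in Lemma~\ref{lem:key}, whose proof needs no lower $c_0$-estimate and works for nets. Consequently, Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold, with the same proofs, under the following hypothesis:
\begin{itemize}
\item[($*$)] for any $x_1,\ldots,x_n\in S_X$ there are nets $\{y_\alpha^i\}$ in $X$ and $\{z_\alpha\}$ in $S_X$ such that $\|y_\alpha^i\pm z_\alpha\|\to1$ and each of the $2n$ nets $\{y_\alpha^i\pm z_\alpha-x_i\}$ leaves some non-empty bounded set almost invariant.
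\end{itemize}
This also shortens the verification in concrete spaces, as two known cases illustrate.

\begin{example}
Every ASQ space satisfies ($*$). Take $y_\alpha^i=x_i$, and let $\{z_\alpha\}$ be a net as in \eqref{eq:asq}. The ball $B_X$ is almost invariant under $\{z_\alpha\}$ and under $\{-z_\alpha\}$, and $\|x_i\pm z_\alpha\|\to1$ because $\|x_i+z_\alpha\|+\|x_i-z_\alpha\|\geq2$. This recovers \cite[Theorem 3.3]{blr} without constructing a copy of $c_0$ in $X$.
\end{example}

\begin{example}
If $L$ is an infinite compact Hausdorff space, then $\mathcal C(L)$ satisfies ($*$). Take disjointly supported norm-one functions $z_k\geq0$ and put $y_k^i=(1-z_k)x_i$. Then $|y_k^i\pm z_k|\leq1$, with equality at the points where $z_k=1$. For fixed $i$ and a fixed sign, the functions $y_k^i\pm z_k-x_i=z_k(\pm1-x_i)$ are disjointly supported. Their finite sums therefore have norm at most $2$, and they form the required almost invariant set.
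\end{example}

\end{document}
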